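# Electron-muon flavor violation from $AZ$ production above the Higgs peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light pseudoscalar $A\to e^\pm\mu^\mp$ of the type-III Two-Higgs-Doublet Model can be sought in the decay $h\to AZ^*$, which bounds the Higgs mixing angle $s_\alpha$. That bound fades as $m_A$ grows. We show that the same mixing produces $AZ$ pairs far above the Higgs peak, at a rate that does not fade. We derive analytic lower bounds on this rate, including a new signature: an $e\mu$ resonance with large stransverse mass. For $m_H=600$ GeV and $m_A=80$, 90 and 100 GeV, the signal is at least 1.6, 5.5 and 27 times that of $h\to AZ^*\to e\mu\ell\ell$. With estimated detector efficiencies and BR$(A\to e\mu)=50\%$, existing ATLAS data give $s_\alpha<0.10$, and a dedicated Run 2 search would reach $s_\alpha\simeq0.022$. Both values apply throughout $30\le m_A\le100$ GeV. The projection improves on the Higgs-decay search for $m_A\gtrsim70$ GeV. For $m_A\ge85$ GeV it is beyond the reach of that search even with a perfect detector.

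## 1 Introduction

The Higgs sector is a natural place to look for lepton flavor violation (LFV). In the electron-muon sector, however, the direct search for $h\to e\mu$ [2] is far less sensitive than $\mu\to e\gamma$ [3].

A light scalar that decays to $e\mu$ changes this comparison, because its production rate need not involve the small LFV coupling. Evans, Tanedo and Zakeri studied Higgs decays to such a singlet [4]. Uttayarat, Julio and Primulando [1] considered the pseudoscalar of the type-III Two-Higgs-Doublet Model (2HDM), and proposed the signatures $h\to AA\to2e^\pm2\mu^\mp$ and $h\to AZ^{(*)}\to e^\pm\mu^\mp\ell^+\ell^-$. Later studies have treated $e\mu$ violation at FCC-ee [5] and the 146-GeV excess [6]. To our knowledge, ref. [1] still gives the best collider bound on $s_\alpha$ in this scenario.

Both decays run out of phase space. The first closes at $m_A=m_h/2$, and the width of the second falls roughly as $(m_h-m_A)^5$. Yet $m_A>m_h/2$ is precisely the region in which the $hAA$ coupling need not be tuned to nearly zero.

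In this work we probe that region with $gg\to h^*/H\to AZ$. The cascade $H\to AZ$ is well known for flavor-conserving decays of $A$ [7], and $gg\to AZ$ has been computed in the 2HDM [8]. The importance of the off-shell Higgs tail was pointed out in ref. [9]. What is new here is the application to $A\to e\mu$, the missing-momentum signature, the analytic bounds on the selected rates, and the resulting limits. No events are simulated. The cross-section bounds are derived, whereas the detector efficiencies and the background of the proposed search are estimates.

Section 2 specifies the model, and section 3 bounds the rates on and above the peak. Section 4 extracts a limit from existing data. Section 5 presents the dedicated searches, and section 6 concludes.

## 2 Type-III 2HDM

We use the $CP$-conserving setup of ref. [1]. In the Higgs basis, only $\Phi_1$ has a vacuum expectation value, and $\Phi_2$ couples to leptons but not to quarks. The $CP$-even components are

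$$\phi_1=c_\alpha h+s_\alpha H,\qquad \phi_2=-s_\alpha h+c_\alpha H .\tag{2.1}$$

The interactions we need are

$$\mathcal L\supset-\sum_q\frac{m_q}{v}\phi_1\bar qq+\frac{m_Z}{v}Z^\mu\left(A\partial_\mu\phi_2-\phi_2\partial_\mu A\right).\tag{2.2}$$

The pseudoscalar decays promptly, with $B\equiv\mathrm{BR}(A\to e^\pm\mu^\mp)$. We take $30\le m_A\le100$ GeV and $m_H=m_{H^\pm}\ge550$ GeV. The benchmark of ref. [1] is $B=0.5$ and $m_H=600$ GeV, and its fit to Higgs coupling data gives $s_\alpha\le0.15$.

The amplitude for a $\phi_2$ of momentum $P$ to decay to $AZ$ is $(2m_Z/v)P\cdot\epsilon^*$. With $s=P^2=W^2$, the width is

$$\Gamma_0(s)=\frac{\lambda^{3/2}}{16\pi v^2W^3},\qquad\lambda=\left[s-(m_A+m_Z)^2\right]\left[s-(m_A-m_Z)^2\right].\tag{2.3}$$

Unless stated otherwise, we assume that the total width of $H$ obeys

$$\gamma\equiv m_H\Gamma_H\le\bar\gamma\equiv\frac{m_H^4}{16\pi v^2}.\tag{2.4}$$

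This describes the scenario of ref. [1]. For $m_H\le650$ GeV, the dominant mode $H\to AZ$ contributes less than $0.95\,\bar\gamma$. With $\lambda_7=0$, as chosen there, the other modes are suppressed by $s_\alpha^2$ or by the small leptonic couplings. We will also give bounds that hold for any width.

Our inputs are $v=246$ GeV, $m_h=125$ GeV, $m_Z=91.19$ GeV and $\Gamma_Z=2.495$ GeV. The $Z$ branching fractions are $B_\ell=0.0673$ to electrons and muons together, and $B_\nu=0.20$ to neutrinos. For a Standard Model Higgs boson at 13 TeV we use $\sigma_h=56$ pb and $\Gamma_h=4.1$ MeV [10].

## 3 $AZ$ production on and above the peak

### 3.1 The mass spectrum

Since $A$ does not couple to quarks, $gg\to AZ$ has no box diagram. There is also no $ZZA$ vertex. At lowest electroweak order, the QCD process therefore creates a $\phi_1$, which mixes into $\phi_2$ and decays. With a complex mass for $H$, the mixed propagator is

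$$D(s)=s_\alpha c_\alpha\left[\frac1{s-m_H^2+i\gamma}-\frac1{s-m_h^2}\right].\tag{3.1}$$

A scalar propagator carries no spin correlations, so the phase space factorizes into production, $ds/2\pi$, and decay. The decay integral equals $2W\Gamma_0(s)$. Let $\sigma_0(W)$ be the gluon-fusion cross section for a Standard Model Higgs boson of mass $W$, and let $\Delta=m_H^2-m_h^2$. Then

$$\frac{d\sigma}{ds}=\sigma_0\frac{W\Gamma_0}{\pi}|D|^2=s_\alpha^2c_\alpha^2\,\sigma_0(W)\,\frac{\lambda^{3/2}}{16\pi^2v^2\,s\,(s-m_h^2)^2}\;\frac{\Delta^2+\gamma^2}{(s-m_H^2)^2+\gamma^2}.\tag{3.2}$$

All QCD corrections are contained in $\sigma_0$. In the $AZ$ rest frame, the direction of $A$ is isotropic.

The factor $\lambda^{3/2}$ arises from the longitudinal $Z$. At large $s$ it cancels the suppression by the light Higgs propagator, and the dependence on $m_A$ becomes weak.

### 3.2 An upper bound on the peak

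On the peak, the $Z$ is virtual for $m_A>m_h-m_Z$. Integrating over its virtuality $x$ gives the standard three-body width [11]. We write it as $\Gamma(h\to A\ell\ell)=s_\alpha^2B_\ell\Gamma_*$, with

$$\Gamma_*=\frac{m_Z\Gamma_Z}{16\pi^2v^2m_h^3}\int_0^{x_-}dx\,\frac{[(x_--x)(x_+-x)]^{3/2}}{(m_Z^2-x)^2+m_Z^2\Gamma_Z^2},\qquad x_\pm=(m_h\pm m_A)^2.\tag{3.3}$$

Dropping $\Gamma_Z$ from the denominator increases the integral. The integrand then becomes $(x_--x)^{3/2}G(x)$, where $G(x)=(x_+-x)^{3/2}/(m_Z^2-x)^2$. Because $x_-<m_Z^2<x_+$,

$$(\ln G)''=\frac2{(m_Z^2-x)^2}-\frac{3}{2(x_+-x)^2}>0 .$$

Thus $G$ is convex and lies below its chord. Integrating the chord gives

$$\Gamma_*\le\frac{m_Z\Gamma_Z\,(m_h-m_A)^5}{280\pi^2v^2m_h^3}\left[\frac{5(m_h+m_A)^3}{m_Z^4}+\frac{2(4m_hm_A)^{3/2}}{(m_Z^2-x_-)^2}\right].\tag{3.4}$$

The Higgs production rate is $c_\alpha^2\sigma_h$, and its total width is at least $c_\alpha^2\Gamma_h$. Hence

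$$\sigma(pp\to h\to e\mu\ell\ell)\le s_\alpha^2BB_\ell\,\sigma_{\rm peak},\qquad\sigma_{\rm peak}=\sigma_h\Gamma_*/\Gamma_h.\tag{3.5}$$

This caps the reach of any analysis of the decay. With $N$ expected signal events, none occurs with probability $e^{-N}$. Therefore $\mathrm{CL}_s\ge e^{-N}$ [12], and $N<3.0$ cannot be excluded at 95% confidence level (CL). For $B=0.5$, 139 fb$^{-1}$ and total efficiency $\epsilon_h$, an excluded mixing angle must satisfy

$$s_\alpha\ge\frac{0.0253}{\sqrt{\epsilon_h\,\sigma_{\rm peak}/\mathrm{pb}}}.\tag{3.6}$$

Table 1 evaluates these bounds. We show a perfect detector and $\epsilon_h=0.25$, which is typical of $h\to4\ell$ selections [13]. The second choice is generous at large $m_A$, where the $Z^*$ leptons are very soft.

| $m_A$ [GeV] | 60 | 70 | 80 | 85 | 90 | 100 |
|---|---|---|---|---|---|---|
| $\Gamma_*$ [MeV] at most | 0.88 | 0.36 | 0.133 | 0.076 | 0.041 | 0.0082 |
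| $\sigma_{\rm peak}$ [pb] at most | 12.0 | 4.81 | 1.81 | 1.04 | 0.55 | 0.112 |
| Best reach, $\epsilon_h=1$ | 0.007 | 0.011 | 0.018 | 0.024 | 0.034 | 0.075 |
| Best reach, $\epsilon_h=0.25$ | 0.014 | 0.023 | 0.037 | 0.049 | 0.068 | 0.151 |

**Table 1.** Bounds on $h\to AZ^*$, and the best possible Run 2 reach in $s_\alpha$.

### 3.3 Selections above the peak

We consider three selections in the range $450<W<750$ GeV, with the $Z$ on shell. Let $f_i(s)$ be the fraction of events that pass selection $i$. For each one we find a function $F_i$, independent of $m_A$, such that

$$f_i\,\lambda^{1/2}/s\ge F_i(s).$$

We will use the inequality

$$\lambda\ge s^2-2s(m_A^2+m_Z^2)\ge s(s-s_0),\qquad s_0=36\,700\ \mathrm{GeV}^2.\tag{3.7}$$

**Four leptons.** No further cut is imposed, so $f_4=1$ and

$$F_4=\sqrt{1-s_0/s}.\tag{3.8}$$

**Trilepton masses.** Here the $Z$ is combined with each lepton from $A$, and both masses must lie between 330 and 580 GeV. In the $A$ rest frame, let $\vartheta$ be the angle between the electron and the $Z$. The two masses are

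$$m_{Z\ell}^2=\tfrac12\left(s+m_Z^2-m_A^2\pm\lambda^{1/2}\cos\vartheta\right).\tag{3.9}$$

Both lie in the window whenever $\lambda^{1/2}|\cos\vartheta|\le T$, where $T=\min(s-s_1,\,s_2-s)$ and

$$\begin{aligned}s_1&=219\,500\ \mathrm{GeV}^2\ \ge\ 2(330\ \mathrm{GeV})^2+m_A^2-m_Z^2,\\ s_2&=664\,400\ \mathrm{GeV}^2\ \le\ 2(580\ \mathrm{GeV})^2+m_A^2-m_Z^2.\end{aligned}$$

The variable $\cos\vartheta$ is uniformly distributed, and $T\le s-(m_A+m_Z)^2\le\lambda^{1/2}$. Thus $f_3\ge T/\lambda^{1/2}$ and

$$F_3=\max(T,0)/s.\tag{3.10}$$

This selection is Lorentz invariant, so initial-state radiation does not affect it.

**Stransverse mass.** For $Z\to\nu\bar\nu$, we require the stransverse mass [14] of the $e\mu$ pair to satisfy $m_{T2}>M=160$ GeV. For this selection we use leading-order kinematics, in which the $AZ$ system has no transverse momentum.

Let $\vec k_{1,2}$ be the lepton transverse momenta, separated by the azimuthal angle $\Delta\varphi$. Let $p_T=|\vec k_1+\vec k_2|$. By definition, $m_{T2}^2$ is the minimum of $\max(t_1,t_2)$ over trial momenta with $\vec q_1+\vec q_2=-\vec k_1-\vec k_2$, where $t_i=2(k_iq_i-\vec k_i\cdot\vec q_i)$.

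The inequalities $q_1\ge-\hat k_2\cdot\vec q_1$ and $q_2\ge-\hat k_1\cdot\vec q_2$ give

$$\frac{t_1}{k_1}+\frac{t_2}{k_2}\ge-2(\hat k_1+\hat k_2)\cdot(\vec q_1+\vec q_2)=2(k_1+k_2)(1+\cos\Delta\varphi).$$

Hence $\max(t_1,t_2)\ge2k_1k_2(1+\cos\Delta\varphi)$, with equality at $\vec q_1=-\vec k_2$. This reproduces the known result [15]

$$m_{T2}^2=2k_1k_2(1+\cos\Delta\varphi)=p_T^2-(k_1-k_2)^2.\tag{3.11}$$

In the $AZ$ rest frame, $A$ has polar angle $\theta$, momentum $p=\lambda^{1/2}/2W$ and energy $E=(s+m_A^2-m_Z^2)/2W$. Choose the $x$ axis along its transverse momentum, and let $\vec n$ be its decay direction in its own rest frame. Then

$$\vec k_{1,2}=\tfrac12\left(p_T\pm m_Tn_x,\ \pm m_An_y\right),\qquad m_T^2=m_A^2+p_T^2\le E^2.$$

It follows that $k_1^2-k_2^2=p_Tm_Tn_x$. Since $k_1+k_2\ge p_T$, we have $|k_1-k_2|\le E|n_x|$. Therefore

$$m_{T2}^2\ge p^2-p^2\cos^2\theta-E^2n_x^2.\tag{3.12}$$

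The pair $(\cos\theta,n_x)$ is uniform on the square $[-1,1]^2$. By eq. (3.12), the cut is passed inside an ellipse that is contained in this square. The ratio of the areas gives

$$f_\nu\ge\frac\pi4\,\frac{p^2-M^2}{pE}=\frac\pi4\,\frac{\lambda-4M^2s}{\lambda^{1/2}(s+m_A^2-m_Z^2)}.\tag{3.13}$$

Using eq. (3.7) and $m_A^2-m_Z^2\le1700\ \mathrm{GeV}^2$, we can take

$$F_\nu=\frac\pi4\left(1-\frac{s_3}{s}\right),\qquad s_3=s_0+4M^2+1700\ \mathrm{GeV}^2=140\,800\ \mathrm{GeV}^2.\tag{3.14}$$

### 3.4 Lower bounds on the rates

Write the selected cross sections as $s_\alpha^2c_\alpha^2\,\sigma_i$, before branching fractions. For $W\ge450$ GeV, eq. (3.7) implies $\lambda\ge0.96\,(s-m_h^2)^2$. With $g_i=\sigma_0F_i$, eq. (3.2) then gives

$$\sigma_i\ge\frac{0.96}{16\pi^2v^2}\int ds\,g_i\,\frac{\Delta^2+\gamma^2}{(s-m_H^2)^2+\gamma^2}.\tag{3.15}$$

We take $\sigma_0$ from the 13-TeV NNLO+NNLL tables of the LHC Higgs Cross Section Working Group [10]. We interpolate $\ln\sigma_0$ linearly between nodes $W_j$ spaced by 50 GeV. Each $F_i$ is log-concave in $W$ wherever it is positive. The minimum $g_{ij}$ of $g_i$ in bin $j$ is therefore attained at an endpoint.

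Now drop $\gamma^2$ from the numerator of eq. (3.15), and use eq. (2.4) in the denominator. This yields our main bound,

$$\boxed{\ \sigma_i\ge0.96\left(1-\frac{m_h^2}{m_H^2}\right)^2\sum_jw_j\,g_{ij},\qquad w_j=\frac1\pi\left[\arctan\frac{W^2-m_H^2}{\bar\gamma}\right]_{W_j}^{W_{j+1}}.\ }\tag{3.16}$$

Table 2 lists every number that enters the sum.

| $W_j$ [GeV] | 450 | 500 | 550 | 600 | 650 | 700 | 750 |
|---|---|---|---|---|---|---|---|
| $\sigma_0$ [pb] | 6.77 | 4.53 | 3.00 | 2.00 | 1.35 | 0.92 | 0.63 |
| $g_4$ [pb] | 6.12 | 4.18 | 2.81 | 1.89 | 1.29 | 0.88 | 0.60 |
| $g_\nu$ [pb] | 1.62 | 1.55 | 1.25 | 0.95 | 0.70 | 0.51 | 0.37 |
| $g_3$ [pb] | 0 | 0.55 | 0.82 | 0.78 | 0.64 | 0.32 | 0.11 |
| $w_j$, $m_H=550$ GeV | 0.073 | 0.334 | 0.347 | 0.075 | 0.028 | 0.014 | – |
| $w_j$, $m_H=600$ GeV | 0.034 | 0.085 | 0.297 | 0.310 | 0.090 | 0.035 | – |
| $w_j$, $m_H=650$ GeV | 0.021 | 0.040 | 0.095 | 0.260 | 0.272 | 0.101 | – |

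**Table 2.** Inputs to eq. (3.16). Cross sections are rounded down. Each weight refers to the bin that starts at $W_j$.

Part of the signal survives however heavy or broad $H$ is. For $m_H\ge550$ GeV, we have $|s-m_H^2|\le\Delta$ over the whole integration range. The last factor in eq. (3.15) is then at least one for every $\gamma$, so

$$\sigma_i\ge\frac{0.96}{16\pi^2v^2}\sum_jg_{ij}\left(W_{j+1}^2-W_j^2\right).\tag{3.17}$$

The results are collected in table 3.

| $m_H$ [GeV] | $\sigma_4$ [pb] | $\sigma_\nu$ [pb] | $\sigma_3$ [pb] | Current limit on $s_\alpha$ | Projected limit on $s_\alpha$ |
|---|---|---|---|---|---|
| 550 | 1.75 | 0.80 | 0.44 | 0.10 | 0.019 |
| 600 | 1.26 | 0.62 | 0.44 | 0.10 | 0.022 |
| 650 | 0.90 | 0.47 | 0.32 | 0.12 | 0.026 |
| any $\ge550$, any width | 0.064 | 0.030 | 0.014 | – | 0.10 |

**Table 3.** Lower bounds on the cross sections, valid for all $30\le m_A\le100$ GeV. The last two columns are obtained in sections 4 and 5, for $B=0.5$ and 139 fb$^{-1}$.

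We can now compare the two production modes without any detector input. For $m_H=600$ GeV, the signal above the peak has $B_\ell\sigma_4+B_\nu\sigma_\nu\ge0.208$ pb. Using eq. (3.5) and $s_\alpha\le0.15$, we obtain

$$\frac{\text{signal above the peak}}{\text{signal on the peak}}\ge\frac{c_\alpha^2\,(B_\ell\sigma_4+B_\nu\sigma_\nu)}{B_\ell\,\sigma_{\rm peak}}\ge\begin{cases}1.6,&m_A=80\ \mathrm{GeV},\\5.5,&m_A=90\ \mathrm{GeV},\\27,&m_A=100\ \mathrm{GeV}.\end{cases}\tag{3.18}$$

These bounds do not depend on $B$ or on the LFV couplings.

## 4 Current collider constraint

The ATLAS trilepton resonance search [16] uses 139 fb$^{-1}$. Its region SR4$\ell$ contains events with at least four leptons, including a pair within 10 GeV of $m_Z$. A missing-momentum cut applies only when there are two same-flavor pairs, so it does not affect our $eee\mu$ and $e\mu\mu\mu$ events.

ATLAS combines the $Z$ with one of the remaining leptons and bins the events in $m_{Z\ell}$. The published yields are:

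| $m_{Z\ell}$ [GeV] | 330–360 | 360–400 | 400–440 | 440–580 |
|---|---|---|---|---|
| Observed | 1 | 0 | 1 | 2 |
| Expected | $0.88\pm0.21$ | $0.84\pm0.20$ | $0.64\pm0.18$ | $2.0\pm0.4$ |

**Table 4.** SR4$\ell$ yields from ref. [16].

We merge the four bins. An event counted in $\sigma_3$ falls in the merged bin whichever lepton ATLAS selects, so the pairing algorithm need not be modeled.

There are $n=4$ events on a background of 4.36. To be conservative, we lower the background by the linear sum of its uncertainties, to $b=3.37$. For a counting experiment,

$$\mathrm{CL}_s=e^{-N}\,\frac{\sum_{k=0}^n(N+b)^k/k!}{\sum_{k=0}^nb^k/k!},\tag{4.1}$$

which gives $N<6.3$ at 95% CL.

It remains to estimate the efficiency $\epsilon_3$ for reconstructing these events. From full simulation, ATLAS finds an acceptance times efficiency of 56% for $gg\to H\to ZZ\to2e2\mu$ at 600 GeV [17]. That process has the same production mode and spin as ours, and similar kinematics. Our selection also forces $|\cos\vartheta|<0.7$, which keeps both leptons from $A$ energetic.

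Ref. [16] uses tighter identification and isolation, and it vetoes electrons in the calorimeter transition region. We allow for this with factors of 0.85 per electron and 0.95 per muon. A further factor of 0.85 allows for events removed because they contain a dijet boson candidate. The product is $\epsilon_3\simeq0.3$.

The expected signal is at least $139\ \mathrm{fb}^{-1}\times Bs_\alpha^2c_\alpha^2B_\ell\,\epsilon_3\sigma_3$. For $m_H=550$ or 600 GeV, this gives

$$Bs_\alpha^2c_\alpha^2<5.1\times10^{-3}\left(\frac{0.3}{\epsilon_3}\right).\tag{4.2}$$

At $B=0.5$, the limit is $s_\alpha<0.10$. It is stronger than the Higgs coupling bound of 0.15 as long as $\epsilon_3\gtrsim0.14$.

Ref. [1] reports that its limit from existing data is about twice its projected limit. The projected limit cannot be lower than eq. (3.6) allows. The last row of table 1 then shows that eq. (4.2) is the stronger current constraint for $m_A\gtrsim85$ GeV.

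## 5 Novel searches above the Higgs peak

Reconstructing the $A$ resonance removes most of the background. In both searches below, we require $m_{e\mu}$ to lie in a window about 5 GeV wide around $m_A$, and we veto $b$-jets.

### 5.1 $AZ\to e^\pm\mu^\mp\nu\bar\nu$

The invisible $Z$ decay is three times as frequent as the decay to light leptons, and only two leptons must be reconstructed. We require $m_{T2}>160$ GeV.

For $W<750$ GeV, this cut already ensures that the event is easy to record. Equation (3.11) gives $k_1k_2\ge M^2/4$, and $k_i\le E$. The two leptons therefore have transverse momenta above 80 and 17 GeV. The missing momentum exceeds 160 GeV.

Backgrounds in which the leptons come from two on-shell $W$ bosons obey $m_{T2}\le m_W$ [14]. They enter only through off-shell tails and mismeasurement. The same cut is unavailable on the Higgs peak, where $m_{T2}\le p_T<m_h/2$ at leading order.

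The ATLAS chargino search [18] finds a few tens of $e\mu$ events with $m_{T2}>160$ GeV, summed over all $m_{e\mu}>100$ GeV. If the density at lower masses is similar, our window contains about one event.

### 5.2 $AZ\to e^\pm\mu^\mp\ell^+\ell^-$

Here we require a reconstructed $Z$ and $m_{4\ell}>450$ GeV. ATLAS observes 28 events with a $Z$ and an $e\mu$ pair in 79.8 fb$^{-1}$, with no cut on either $m_{e\mu}$ or $m_{4\ell}$ [19]. We estimate that the two mass cuts leave a fraction of an event.

### 5.3 Projected sensitivity

We take efficiencies $\epsilon_4=0.45$ and $\epsilon_\nu=0.65$. These are the 56% of ref. [17] and its square root, lowered to allow for the mass window and for soft leptons. The combined signal satisfies

$$N\ge139\ \mathrm{fb}^{-1}\times Bs_\alpha^2c_\alpha^2\left(B_\ell\epsilon_4\sigma_4+B_\nu\epsilon_\nu\sigma_\nu\right).\tag{5.1}$$

For $m_H=600$ GeV, the bracket is at least 0.118 pb. With $n=b=1$, eq. (4.1) gives $N<4.1$, and hence

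$$Bs_\alpha^2c_\alpha^2<2.5\times10^{-4},\qquad s_\alpha<0.022\quad\text{for }B=0.5.\tag{5.2}$$

The result is not very sensitive to the background estimate. For $n=b=3$, the limit is $N<5.4$, which weakens the reach in $s_\alpha$ by 15%. Other values of $m_H$ are given in table 3.

Table 1 assumes no background and includes every Higgs production mode. Even so, eq. (5.2) matches its $\epsilon_h=0.25$ reach at $m_A=70$ GeV. It is better by factors of 1.7, 3 and 7 at $m_A=80$, 90 and 100 GeV. For $m_A\ge85$ GeV, it also surpasses the $\epsilon_h=1$ reach, which no analysis of $h\to AZ^*\to e\mu\ell\ell$ with this luminosity can exceed.

## 6 Conclusion and discussion

We have shown that the sensitivity to Higgs mixing through $A\to e\mu$ does not disappear when $h\to AZ^*$ runs out of phase space. Production above the peak obeys the lower bound (3.16), uniformly in $m_A$. At the benchmark of ref. [1], existing data give $s_\alpha<0.10$, and a dedicated Run 2 search would reach 0.022. Like the limits of ref. [1], these do not weaken for small LFV couplings as long as $B$ is fixed and the decay is prompt. The $\mu\to e\gamma$ bound does weaken.

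Equation (3.2) also holds for $m_A>m_h$, where both Higgs decays are closed. In the narrow-width approximation, the total rate is $s_\alpha^2\sigma_0(m_H)\,\mathrm{BR}(H\to AZ)$. For $m_H=600$ GeV and the same efficiency and background, the four-lepton channel alone should then reach $s_\alpha\sim0.03$ as long as $H\to AZ$ dominates.

The improvement has limits. For $m_A\lesssim70$ GeV, the Higgs decay remains the better probe, and we do not improve the bound on BR$(h\to AA)$. We have kept $B=0.5$ for comparison with ref. [1]. Including $H^\pm A$ production could lower the allowed $B$, in which case the limits on $s_\alpha$ from both methods weaken as $B^{-1/2}$.

The cross-section bounds hold at lowest electroweak order, and the $m_{T2}$ fraction uses leading-order kinematics. We have not included the uncertainty of about 10% on $\sigma_0$. Nor have we included corrections from the large quartic couplings, whose size is indicated by $\Gamma_H/m_H\simeq0.1$. The limits on $s_\alpha$ depend on these inputs, and on the estimated efficiencies, only through a square root. A detector simulation is needed to make them precise.
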